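\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsfonts,a4}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}

\newcommand{\kgot}{\mathfrak{k}}
\newcommand{\ggot}{\mathfrak{g}}
\newcommand{\tgot}{\mathfrak{t}}
\newcommand{\ngot}{\mathfrak{n}}
\newcommand{\qgot}{\mathfrak{q}}
\newcommand{\Rgot}{\mathfrak{R}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Jbb}{\mathbb{J}}
\newcommand{\Xbb}{\mathbb{X}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\ch}{\mathfrak{t}^*_{\geq 0}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\DRP}{\Delta_{\mathrm{RP}}}

\title{Ressayre's pairs without properness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a connected complex reductive group act on a connected K\"ahler manifold, with an arbitrary moment map. We prove that the Kirwan set is convex, and that it is an open subset of the set defined by the inequalities of the infinitesimal Ressayre's pairs. These inequalities therefore describe the Kirwan set exactly when the moment image is closed. We also single out a family of pairs that gives precisely the facets meeting the principal face, and we describe the closure of the Kirwan set in all cases.
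\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $K$ be a compact connected Lie group with complexification $G$. We consider a holomorphic action of $G$ on a connected complex manifold $(M,\Jbb)$, a $K$-invariant K\"ahler form $\Omega$, and an equivariant moment map $\Phi:M\to\kgot^*$, normalized by
$$
\iota(X_M)\Omega=d\langle\Phi,X\rangle,\qquad X_M(m)=X\cdot m=\tfrac{d}{dt}\big\vert_{t=0}e^{tX}m .
$$
We call $M$ a \emph{K\"ahler Hamiltonian $K$-manifold}. \textbf{Nothing else is assumed about $\Phi$ or about the action.} Fix a maximal torus $T\subset K$ and a closed Weyl chamber $\ch$, with interior $\tgot^*_{>0}$. It determines positive roots $\Rgot^+$ and a Borel subgroup $B$ with Lie algebra $\tgot_\Cbb\oplus\ngot$, where $\ngot=\sum_{\alpha\in\Rgot^+}\ggot_\alpha$. Our subject is the Kirwan set
$$
\Delta:=\Phi(M)\cap\ch .
$$
It is the image of the map $\Phi_+:M\to\ch$ defined by $\Phi(m)\in K\Phi_+(m)$.

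When $\Phi$ is proper, $\Delta$ is closed, convex and locally polyhedral \cite{Kirwan,HNP,Sjamaar98,LMTW}. Under the same hypothesis Paradan \cite{Paradan} described $\Delta$ by inequalities attached to Ressayre's pairs \cite{Ressayre10}. In this paper we remove the hypothesis and shorten the list of inequalities.

Without properness, convexity has to be established first. Heinzner and Huckleberry \cite{HH96} proved it, also on singular spaces, for \emph{regular} actions. Regularity requires every orbit to have a dense neighbourhood modelled on an algebraic action; it holds for algebraic and for Stein manifolds (see \cite[\S4]{Knop}). More recently, Paradan and Ressayre \cite{PR} proved convexity and closedness for $B$-stable irreducible analytic subsets of $V\times M'$, where $V$ is a $G$-module and $M'$ is compact. This extends a theorem of Guillemin and Sjamaar \cite{GS}. Our first theorem shows that convexity needs no such condition.

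\begin{theo}\label{th:convex}
\begin{enumerate}
\item If $X\subset M$ is a closed irreducible $B$-stable analytic subset, then $\Phi(X)\cap\ch$ is convex. In particular $\Delta$ is convex.
\item Near each of its points, $\Delta$ coincides with a rational polyhedral cone. The map $\Phi_+:M\to\Delta$ is open.
\end{enumerate}
\end{theo}

By convexity, the relative interior of $\Delta$ lies in a single open face $\tau$ of $\ch$, and $\Delta\subset\bar\tau$. As usual, $\tau$ is called the \emph{principal face}.

\medskip

We now recall the pairs of \cite{Paradan}. If $\gamma\in\tgot$ acts on a complex vector space $E$, we put $E^{\gamma=c}=\{v;\ \gamma v=icv\}$ and $E^{\gamma>0}=\sum_{c>0}E^{\gamma=c}$. Let $\gamma\neq0$, and let $C$ be a connected component of the zero set $M^\gamma$ of $\gamma_M$. The function $\langle\Phi,\gamma\rangle$ has a constant value $\langle\Phi(C),\gamma\rangle$ on $C$. For $x\in C$ the action gives a linear map
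$$
\rho^\gamma_x:\ngot^{\gamma>0}\longrightarrow(\T_xM)^{\gamma>0}.
$$
Set
$$
C^-=\{m;\ \lim_{t\to\infty}e^{-it\gamma}m\in C\},\qquad
P_\gamma=\{g\in G;\ \lim_{t\to\infty}e^{-it\gamma}ge^{it\gamma}\text{ exists}\},
$$
and let $q_\gamma:B\times_{B\cap P_\gamma}C^-\to M$ be the map $[b,m]\mapsto bm$. For $S\subset M$, write $\dim_K(S)=\min_{m\in S}\dim\kgot_m$.

\begin{defi}
The pair $(\gamma,C)$ is an \textbf{infinitesimal $B$-Ressayre's pair} if $\rho^\gamma_x$ is bijective for some $x\in C$. Such a pair is called
\begin{enumerate}
\item[a)] \emph{regular} if $\gamma$ is rational and $\dim_K(C)-\dim_K(M)\in\{0,1\}$;
\item[b)] \emph{principal} if $\Phi(C)\cap\tau\neq\emptyset$;
\item[c)] \emph{injective} if $q_\gamma$ is an open embedding on $B\times_{B\cap P_\gamma}U$, for some $B\cap P_\gamma$-stable dense open subset $U\subset C^-$ that meets $C$;
\item[d)] a \textbf{$B$-Ressayre's pair} if it is injective and $BC^-$ contains a dense open subset of $M$.
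\end{enumerate}
\end{defi}

Notions a) and d) are those of \cite{Paradan}. With each pair goes the inequality
\begin{equation}\label{eq:RP}
\langle\xi,\gamma\rangle\geq\langle\Phi(C),\gamma\rangle .
\end{equation}
Let $\DRP$ be the closed convex set of those $\xi\in\ch$ that satisfy (\ref{eq:RP}) for all \emph{regular principal} pairs. Here is our main theorem.

\begin{theo}\label{th:main}
The inequality of every infinitesimal $B$-Ressayre's pair holds on $\Delta$, and $\Delta$ is an open subset of $\DRP$. Consequently, the following conditions are equivalent:
\begin{enumerate}
\item $\Phi(M)$ is closed in $\kgot^*$.
\item $\Delta=\DRP$.
\item $\Delta$ is defined in $\ch$ by the inequalities of all infinitesimal $B$-Ressayre's pairs.
\end{enumerate}
\end{theo}

Thus Theorem 1.6 of \cite{Paradan}, proved there for proper moment maps, holds if and only if $\Phi(M)$ is closed. By \cite[Theorem A]{PR}, this covers the manifolds $V\times M'$ above, whose moment maps need not be proper. The case of a vector space is due to Vergne and Walter \cite{VW}.

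The next result shows that each inequality defining $\DRP$ is either a facet inequality or an equality on $\Delta$. A \emph{face} of $\Delta$ is $\Delta$ itself or its non-empty intersection with a supporting hyperplane. We write $F(\gamma,C)$ for the subset of $\Delta$ where (\ref{eq:RP}) is an equality.

\begin{theo}\label{th:faces}
If $(\gamma,C)$ is a principal pair, then $F(\gamma,C)$ is a face of $\Delta$ that meets $\tau$, and
$$
\dim\Delta-\dim F(\gamma,C)=\dim_K(C)-\dim_K(M).
$$
Every face $F\neq\Delta$ that meets $\tau$ is obtained in this way, with $\gamma$ rational.
\end{theo}

For projective varieties, the faces of this kind were studied by Brion \cite{Brion} and Ressayre \cite{Ressayre10}.

\begin{theo}\label{th:injective}
Let $(\gamma,C)$ be an infinitesimal $B$-Ressayre's pair. Assume that it is principal, or more generally that $\xi-\epsilon\gamma\in\ch$ for some $\xi\in\Phi(C)\cap\ch$ and some $\epsilon>0$.
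\begin{enumerate}
\item The pair $(\gamma,C)$ is injective.
\item Suppose that $\Phi$ is proper, or that $M$ and the action are algebraic and $\gamma$ is rational. Then $(\gamma,C)$ is a $B$-Ressayre's pair. It is the only infinitesimal pair $(\gamma,C')$ with $\Phi(C')\cap\ch\neq\emptyset$.
\end{enumerate}
\end{theo}

Theorems \ref{th:main} and \ref{th:injective} extend Theorems 1.8 and 1.9 of \cite{Paradan}. The density in d) can fail for a general $M$, even when $\Phi(M)$ is closed (\S\ref{sec:ex2}).

\begin{coro}\label{coro:bijection}
Suppose that $\Delta$ has non-empty interior in $\tgot^*$, and that $\Phi$ is proper or $M$ and the action are algebraic. Then $(\gamma,C)\mapsto F(\gamma,C)$ is a bijection from the regular $B$-Ressayre's pairs with $\Phi(C)\cap\tgot^*_{>0}\neq\emptyset$, taken up to positive scaling of $\gamma$, onto the facets of $\Delta$ that meet $\tgot^*_{>0}$.
\end{coro}

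For compact $M$, therefore, none of these inequalities can be omitted. We do not decide which walls of the chamber are facets.

When $\Phi(M)$ is not closed, $\overline\Delta$ need not be polyhedral (\S\ref{sec:ex1}). The missing inequalities come from trajectories that have no limit in $M$. The function $t\mapsto\langle\Phi(e^{-it\gamma}m),\gamma\rangle$ is non-increasing; denote by $\varpi(m,\gamma)\in[-\infty,\infty)$ its limit as $t\to\infty$. For $m\in C^-$ this limit is $\langle\Phi(C),\gamma\rangle$.

\begin{theo}\label{th:closure}
For almost every $m\in M$, we have $\overline{\Phi(M)}=\overline{\Phi(Gm)}$ and
$$
\overline\Delta=\big\{\xi\in\ch;\ \langle\xi,\gamma\rangle\geq\varpi(bm,\gamma)\ \text{ for all }\gamma\in\tgot,\ b\in B\big\}.
$$
\end{theo}

The proofs in \cite{Paradan} rest on the Kirwan--Ness stratification and on the density of the semi-stable points. In our setting the gradient flow of $\|\Phi\|^2$ may have no limit, and the semi-stable points need not be dense. We use instead the minimum principle of Kiselman and Loeb \cite{Kiselman,Loeb}. It implies that, as soon as one point is semi-stable, almost every Kempf--Ness function is bounded below. We combine this with the exhaustion property of K\"ahler potentials found by Heinzner, Huckleberry and Loose \cite{HHL,HH96}. Kempf--Ness functions were already used to prove convexity in \cite{PR}.

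\subsection*{Notations}
An invariant inner product identifies $\kgot^*$ with $\kgot$. We will often use the classical inequality
\begin{equation}\label{eq:chamber}
\|k\eta-a\|\geq\|\eta-a\|\qquad(\eta,a\in\ch,\ k\in K).
\end{equation}
The K\"ahler metric is $\Omega(\cdot,\Jbb\cdot)$, so the gradient of $\langle\Phi,X\rangle$ is $\Jbb X_M$. We put $d^cf=-df\circ\Jbb$. We fix an embedding $K\subset SU(r)$, so that $G$ is closed in $SL(r,\Cbb)$.

The space $\Xbb=K\backslash G$, with origin $o=[e]$, is a simply connected complete manifold of non-positive curvature. Its geodesics are the curves $t\mapsto[e^{itX}g]$, of speed $\|X\|$. The facts we need about convex functions on $\Xbb$ are collected in Lemma \ref{lem:hadamard}.

\section{Kempf--Ness functions}

\subsection{The minimum principle}

Let $N$ be a K\"ahler Hamiltonian $K$-manifold, with K\"ahler form $\Omega_N$ and moment map $\Phi_N$. The Kempf--Ness function of $n\in N$ is
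$$
\Psi_n(ke^{iX})=\int_0^1\langle\Phi_N(e^{isX}n),X\rangle\,ds\qquad(k\in K,\ X\in\kgot).
$$
It is smooth in $(g,n)\in G\times N$ and satisfies
\begin{equation}\label{eq:cocycle}
\Psi_n(hg)=\Psi_n(g)+\Psi_{gn}(h),\qquad
\tfrac{d}{dt}\Psi_n(e^{itX}g)=\langle\Phi_N(e^{itX}gn),X\rangle .
\end{equation}
These identities use no compactness; see \cite{Mundet} or \cite[\S7]{Paradan}. They show that $\Psi_n$ is a convex function on $\Xbb$, whose gradient at $[g]$ has norm $\|\Phi_N(gn)\|$. We study
$$
u(n):=\inf_G\Psi_n\in[-\infty,0].
$$
This function is upper semi-continuous and satisfies $u(gn)=u(n)-\Psi_n(g)$. It vanishes exactly on $\Phi_N^{-1}(0)$.

The next proposition is a case of Loeb's minimum principle \cite{Loeb}; see also \cite{Heinzner}. We give a direct proof.

\begin{prop}\label{prop:psh}
Let $\rho$ be a smooth function with $dd^c\rho=\Omega_N$ on a connected open set $U\subset N$. Then $\rho+u$ is plurisubharmonic on $U$, or identically $-\infty$.

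In particular, on any connected complex submanifold of $N$, the function $u$ is either identically $-\infty$ or finite almost everywhere.
\end{prop}

\begin{proof}
Let $A,p:G\times N\to N$ be the action and the projection, and put $\Psi(g,n)=\Psi_n(g)$. We first check that
\begin{equation}\label{eq:ddc}
dd^c\Psi=A^*\Omega_N-p^*\Omega_N .
\end{equation}
Let $\tilde X$ be the vector field on $G\times N$ generated by left multiplication by $X\in\kgot$ on $G$. It preserves $d^c\Psi$, and $d^c\Psi(\tilde X)=-\langle\Phi_N\circ A,X\rangle$ by (\ref{eq:cocycle}). Cartan's formula gives $\iota(\tilde X)dd^c\Psi=\iota(\tilde X)A^*\Omega_N$. Hence the difference of the two sides of (\ref{eq:ddc}) is killed by $\iota(\tilde X)$. Being of type $(1,1)$, it is also killed by $\iota(\Jbb\tilde X)$.

It remains to restrict to $\{g\}\times N$, with $g=ke^{iX}$. The form $dd^c\langle\Phi_N,X\rangle$ is the Lie derivative of $\Omega_N$ along $\Jbb X_N$. By the definition of $\Psi$, the restriction of $dd^c\Psi$ is therefore $g^*\Omega_N-\Omega_N$. This proves (\ref{eq:ddc}).

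Let $\chi(g)=\operatorname{Tr}(g^*g)$. This function is plurisubharmonic on $G$. On $\Xbb$ it has a positive definite Hessian and grows exponentially. For $\epsilon>0$, the function
$$
\phi_\epsilon(g,n)=\rho(n)+\Psi_n(g)+\epsilon\chi(g)
$$
is plurisubharmonic on $G\times U$ by (\ref{eq:ddc}). Since $\Psi_n(e^{iX})\geq\langle\Phi_N(n),X\rangle$, the function $\phi_\epsilon(\cdot,n)$ attains its minimum $v_\epsilon(n)$ at a unique point $s(n)\in\Xbb$, which is a non-degenerate critical point. By the implicit function theorem, $s$ and $v_\epsilon$ are smooth.

Fix $n_0\in U$. Every real linear map $L:\T_{n_0}N\to\kgot$ is the imaginary part of a complex linear map to $\ggot$, namely $v\mapsto L(\Jbb v)+iL(v)$. So there is a holomorphic map $h$, from a neighbourhood of $n_0$ to $G$, such that $[h(n)]$ agrees with $s(n)$ to first order at $n_0$. Then
$$
\phi_\epsilon(h(n),n)-v_\epsilon(n)=O(|n-n_0|^4).
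$$
The first term is plurisubharmonic, so $dd^cv_\epsilon\geq0$ at $n_0$. Thus $v_\epsilon$ is plurisubharmonic. As $\epsilon\downarrow0$ it decreases to $\rho+u$, which gives the first assertion.

The second assertion follows, since a plurisubharmonic function on a connected manifold is either identically $-\infty$ or locally integrable.
\end{proof}

\subsection{Semi-stable points}

Put $N^{ss}=\{n;\ \overline{Gn}\cap\Phi_N^{-1}(0)\neq\emptyset\}$. The following is a form of the exhaustion lemma of \cite{HHL,HH96}. We prove it in the Appendix.

\begin{prop}\label{prop:exhaustion}
The set $N^{ss}$ is open. If $n\in N^{ss}$, then $u(n)>-\infty$, and $\{gn;\ \Psi_n(g)\leq c\}$ is relatively compact in $N$ for every $c\in\Rbb$.
\end{prop}

We now shift. For $\xi\in\ch$, give the orbit $K\xi$ the opposite of its usual K\"ahler structure. It becomes the flag manifold $G/Q_\xi$, where $Q_\xi\supset B$ has Lie algebra
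$$
\qgot_\xi=\tgot_\Cbb+\ngot+\sum_{\alpha\perp\xi}\ggot_\alpha .
$$
Its base point $o_\xi$ has moment value $-\xi$. Put $N_\xi=M\times G/Q_\xi$.

Let $H:\Xbb\to\tgot$ be the Iwasawa projection: $H([e^{iX}v])=X$ for $X\in\tgot$ and $v\in[B,B]$. Since $B$ fixes $o_\xi$, (\ref{eq:cocycle}) shows that $\Psi_{o_\xi}$ restricts to a homomorphism $B\to\Rbb$. It follows that $\Psi_{o_\xi}=-\langle\xi,H\rangle$. The Kempf--Ness function of $(m,o_\xi)\in N_\xi$ is thus the convex function
$$
\Psi^\xi_m:=\Psi_m-\langle\xi,H\rangle ,
$$
which is \emph{affine in $\xi$}. Every point of $\Xbb$ has the form $[b]$ with $b\in B$, and
\begin{equation}\label{eq:derivative}
\tfrac{d}{dt}\big\vert_{t=0}\Psi^\xi_m(e^{itX}b)=\langle\Phi(bm)-\xi,X\rangle\qquad(X\in\kgot).
\end{equation}
Since $\ch$ spans $\tgot^*$, this also shows that $\langle\gamma,H\rangle$ is $\|\gamma\|$-Lipschitz for every $\gamma\in\tgot$. We set
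$$
u_\xi(m)=\inf_\Xbb\Psi^\xi_m,\qquad
M^{ss}(\xi)=\{m;\ \overline{Bm}\cap\Phi^{-1}(\xi)\neq\emptyset\}.
$$
The set $\{u_\xi>-\infty\}$ is $B$-stable.

\begin{lem}\label{lem:shift}
Let $\xi\in\ch$.
\begin{enumerate}
\item The set $M^{ss}(\xi)$ is open. If $m\in M^{ss}(\xi)$, then $u_\xi(m)>-\infty$, and the sets $\{bm;\ b\in B,\ \Psi^\xi_m(b)\leq c\}$ are relatively compact in $M$.
\item If $X\subset M$ is a closed irreducible analytic subset and $\xi\in\Phi(X)$, then $u_\xi$ is finite almost everywhere on the smooth locus $X_{\reg}$.
\item If $u_\xi(m)>-\infty$, there are $b_k\in B$ with $\Psi^\xi_m(b_k)\leq0$ and $\Phi(b_km)\to\xi$.
\item If $u_\xi(m)>-\infty$, then $\langle\xi,\gamma\rangle\geq\varpi(bm,\gamma)$ for all $\gamma\in\tgot$ and $b\in B$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $G=KB$ and $K$ is compact, $m\in M^{ss}(\xi)$ if and only if $(m,o_\xi)\in N_\xi^{ss}$. Apply Proposition \ref{prop:exhaustion}.

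(2) The open set $M^{ss}(\xi)$ meets $X$, hence it meets the connected manifold $X_{\reg}$. So $u_\xi\not\equiv-\infty$ on $X_{\reg}$. Apply Proposition \ref{prop:psh} to $X_{\reg}\times\{o_\xi\}\subset N_\xi$.

(3) This follows from (\ref{eq:derivative}) and Lemma \ref{lem:hadamard}(2).

(4) The function $t\mapsto\Psi^\xi_m(e^{-it\gamma}b)$ is bounded below, and by (\ref{eq:derivative}) its derivative tends to $\langle\xi,\gamma\rangle-\varpi(bm,\gamma)$.
\end{proof}

\section{Ressayre's pairs}

\subsection{The inequalities}

The set $C^-$ is a connected, $P_\gamma$-stable, locally closed complex submanifold of $M$. For $x\in C$, the differential of $q_\gamma$ at $[e,x]$ is bijective if and only if $\rho^\gamma_x$ is. These facts come from the linearization of the action near $C$ and do not involve properness; see \cite[\S1 and \S2.1]{Paradan}.

For an infinitesimal pair, let $C^-_{\reg}$ be the set of $m\in C^-$ such that $q_\gamma$ is a local biholomorphism at $[e,m]$. It is $B\cap P_\gamma$-stable and meets $C$. Its complement in $C^-$ is a proper analytic subset, so $C^-_{\reg}$ is open and dense in $C^-$. The set $BC^-_{\reg}$ is open in $M$.

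\begin{prop}\label{prop:valid}
If $(\gamma,C)$ is an infinitesimal $B$-Ressayre's pair, then (\ref{eq:RP}) holds for all $\xi\in\Delta$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:shift}(2), $u_\xi$ is finite at some point of the open set $BC^-_{\reg}$, hence at some $m\in C^-$. Lemma \ref{lem:shift}(4) gives $\langle\xi,\gamma\rangle\geq\varpi(m,\gamma)=\langle\Phi(C),\gamma\rangle$.
\end{proof}

\subsection{Construction of pairs}

We say that $\gamma\in\tgot$ is \emph{adapted} to $\xi\in\ch$ if $\xi-\epsilon\gamma\in\ch$ for small $\epsilon>0$. This means that $\langle\alpha,\gamma\rangle\leq0$ for all positive roots $\alpha$ orthogonal to $\xi$. The next lemma is a local substitute for the open Kirwan--Ness stratum used in \cite[\S3.3]{Paradan}.

\begin{lem}\label{lem:local-min}
Let $x\in M$ with $\xi=\Phi(x)\in\ch$, and let $\gamma\neq0$ be adapted to $\xi$. Suppose that $\langle\Phi_+,\gamma\rangle\geq\langle\xi,\gamma\rangle$ in a neighbourhood of $x$. Then $x\in M^\gamma$ and $\rho^\gamma_x$ is bijective.
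\end{lem}

\begin{proof}
After shrinking $\gamma$, we may assume that $a=\xi-\gamma\in\ch$, and that every root orthogonal to $a$ is orthogonal to $\gamma$. Then $\qgot_a^{\gamma>0}=\ngot^{\gamma>0}$.

Put $N=N_a$ and $n=(x,o_a)$, so that $\Phi_N(n)=\gamma$. Let $m$ be near $x$, and write $\eta=\Phi_+(m)$. For all $k\in K$, (\ref{eq:chamber}) gives
$$
\|\Phi(m)-ka\|^2\geq\|\eta-a\|^2=\|\eta-\xi\|^2+2\langle\eta-\xi,\gamma\rangle+\|\gamma\|^2\geq\|\gamma\|^2 .
$$
So $n$ is a local minimum of
$$
f=\tfrac12\|\Phi_N\|^2=\langle\Phi_N,\gamma\rangle+\tfrac12\|\Phi_N-\gamma\|^2-\tfrac12\|\gamma\|^2 .
$$
Hence $n$ is critical for $\langle\Phi_N,\gamma\rangle$, that is, $\gamma\cdot n=0$.

We claim that for $c>0$ the map $\ggot^{\gamma=c}\to(\T_nN)^{\gamma=c}$, $Z\mapsto Z\cdot n$, is bijective. Let $v\in(\T_nN)^{\gamma=c}$ be orthogonal to its image. Then $v$ is orthogonal to all of $\ggot\cdot n$, so $d\Phi_N(v)=0$. The Hessian of $f$ at $v$ therefore equals that of $\langle\Phi_N,\gamma\rangle$, which is $-c\|v\|^2$. As $n$ is a local minimum, $v=0$. This proves surjectivity.

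Next let $Z=X+iY\in\ggot^{\gamma=c}$ be non-zero, with $X,Y\in\kgot$. Then $[\gamma,X]=-cY$ and $[\gamma,Y]=cX$, so $Y\neq0$. We have
$$
\|Z\cdot n\|^2-\|\bar Z\cdot n\|^2=-4\,\Omega_N(X\cdot n,Y\cdot n)=-4\langle\gamma,[X,Y]\rangle=4c\|Y\|^2>0 .
$$
This proves injectivity.

We obtain an isomorphism $\ggot^{\gamma>0}\to(\T_xM)^{\gamma>0}\oplus(\ggot/\qgot_a)^{\gamma>0}$ whose second component is the natural projection. It maps the kernel $\ngot^{\gamma>0}$ of this projection isomorphically onto $(\T_xM)^{\gamma>0}$.
\end{proof}

\subsection{Uniqueness of the parabolic subgroup}

The following lemma is a version of Kempf's uniqueness theorem for optimal destabilizing directions \cite{Kempf}. We prove it by the midpoint argument familiar in non-positive curvature (compare \cite{KLM}).

\begin{lem}\label{lem:kempf}
Let $\gamma\neq0$ be adapted to $\xi\in\ch$. Let $m\in M$ and $b\in B$ satisfy $u_\xi(m)>-\infty$ and $\varpi(m,\gamma)=\varpi(bm,\gamma)=\langle\xi,\gamma\rangle$. Then $b\in P_\gamma$.
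\end{lem}

\begin{proof}
We may assume that $a=\xi-\gamma\in\ch$. The function $\psi=\Psi^a_m=\Psi^\xi_m+\langle\gamma,H\rangle$ is convex, and
\begin{equation}\label{eq:lower}
\psi(p)\geq u_\xi(m)-\|\gamma\|\,d(o,p)\qquad(p\in\Xbb).
\end{equation}
Consider the rays $\sigma_1(t)=[e^{-it\gamma}]$ and $\sigma_2(t)=[e^{-it\gamma}b]$. By (\ref{eq:derivative}), the derivative of $\psi$ along either ray is at most $\langle a-\xi,\gamma\rangle=-\|\gamma\|^2$.

Let $p_t$ be the midpoint of $\sigma_1(t)$ and $\sigma_2(t)$. Convexity gives $\psi(p_t)\leq-\|\gamma\|^2t+O(1)$. By (\ref{eq:lower}), $d(o,p_t)\geq\|\gamma\|t-O(1)$. Non-positive curvature now yields
$$
\tfrac14d(\sigma_1(t),\sigma_2(t))^2\leq\tfrac12d(o,\sigma_1(t))^2+\tfrac12d(o,\sigma_2(t))^2-d(o,p_t)^2\leq O(t).
$$
The function $t\mapsto d(\sigma_1(t),\sigma_2(t))$ is convex and sublinear, hence bounded for $t\geq0$. Thus $e^{-it\gamma}be^{it\gamma}$ stays bounded. In an eigenbasis of $\gamma$ its matrix entries are multiples of real exponentials of $t$, so it converges.
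\end{proof}

\section{Proofs of the main theorems}

\subsection{Convexity}

We prove Theorem \ref{th:convex}(1). Let $\xi_0,\xi_1\in\Phi(X)\cap\ch$, and let $\xi=(1-s)\xi_0+s\xi_1$ with $0<s<1$. The set $X_{\reg}\cap M^{ss}(\xi_0)$ is open in $X_{\reg}$ and non-empty. By Lemma \ref{lem:shift}(2), it contains a point $m$ with $u_{\xi_1}(m)>-\infty$. The function
$$
\Psi^\xi_m=(1-s)\Psi^{\xi_0}_m+s\Psi^{\xi_1}_m
$$
is then bounded below. Choose $b_k\in B$ with $\Psi^\xi_m(b_k)\leq0$ and $\Phi(b_km)\to\xi$. We have
$$
\Psi^{\xi_0}_m(b_k)\leq-\frac{s}{1-s}\,u_{\xi_1}(m).
$$
By Lemma \ref{lem:shift}(1), applied to $\xi_0$, a subsequence of $(b_km)$ converges in $M$. Its limit lies in $X$, which is closed and $B$-stable, and has moment value $\xi$. This proves (1).

For (2) we use the following local theorem, which holds on every Hamiltonian $K$-manifold. We state it in the form given in \cite[Theorems 2.3 and 5.1]{Knop}.

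\begin{theo}[Sjamaar {\cite[Theorem 6.5]{Sjamaar98}}]\label{th:sjamaar}
For each $x\in M$ there is a rational polyhedral cone $\Gamma_x\subset\tgot^*$ with vertex $\Phi_+(x)$ that has the following property. The orbit $Kx$ has arbitrarily small $K$-stable open neighbourhoods $U$ such that $\Phi_+(U)$ is a neighbourhood of $\Phi_+(x)$ in $\Gamma_x$.
\end{theo}

Here a rational cone is a translate of a cone spanned by finitely many rational vectors. Theorem \ref{th:convex}(2) follows at once from Theorem \ref{th:sjamaar} and the next lemma.

\begin{lem}\label{lem:cone}
For every $x\in M$ we have $\Delta\subset\Gamma_x$.
\end{lem}

\begin{proof}
Let $\xi=\Phi_+(x)$. Take $U$ as above, and $\delta>0$ such that $\Phi_+(U)$ contains all points of $\Gamma_x$ at distance less than $\delta$ from $\xi$. Suppose that $\eta\in\Delta\setminus\Gamma_x$. Since $\Delta$ is convex and $\Gamma_x$ is a cone, we may assume that $\|\eta-\xi\|<\delta$.

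Let $\xi'$ be the orthogonal projection of $\eta$ on $\Gamma_x$, and put $\gamma=\xi'-\eta\neq0$. We have $\|\xi'-\xi\|<\delta$, so $\xi'=\Phi(x')$ for some $x'\in U$. The vector $\gamma$ is adapted to $\xi'$, because $\xi'-\gamma=\eta\in\ch$. Moreover $\langle\cdot,\gamma\rangle\geq\langle\xi',\gamma\rangle$ on $\Gamma_x\supset\Phi_+(U)$. By Lemma \ref{lem:local-min}, there is an infinitesimal pair $(\gamma,C)$ with $x'\in C$. Proposition \ref{prop:valid} gives $0\leq\langle\eta-\xi',\gamma\rangle=-\|\gamma\|^2$, a contradiction.
\end{proof}

\subsection{Principal pairs and faces}\label{sec:faces}

Let $K_\tau$ be the centralizer of $\tau$, and let $\Rgot^+_\tau$ be the set of positive roots orthogonal to $\tau$. Since $\Delta\subset\bar\tau$, the cross-section theorem (see \cite[\S3]{LMTW}) gives the following facts. The set $Y=\Phi^{-1}(\tau)$ is a symplectic submanifold, on which $\Phi$ is a moment map for $T$. The group $[K_\tau,K_\tau]$ acts trivially on $Y$. The map $K\times_{K_\tau}Y\to M$ is an open embedding. In particular,
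\begin{equation}\label{eq:stab}
\dim\kgot_y=\dim\tgot_y+2|\Rgot^+_\tau|\qquad(y\in Y).
\end{equation}

As in \cite[\S4.2]{Paradan}, let $\gamma_\tau$ be minus the sum of the coroots of the roots in $\Rgot^+_\tau$. This rational vector vanishes on $\bar\tau$ and is non-positive on $\ch$. It satisfies $\langle\alpha,\gamma_\tau\rangle<0$ for all $\alpha\in\Rgot^+_\tau$.

\begin{lem}\label{lem:existence}
Let $\gamma_0\in\tgot$ be non-zero, and suppose that the minimum of $\langle\cdot,\gamma_0\rangle$ on $\Delta$ is attained at a point $\xi\in\tau$. For every large integer $k$, there is a principal pair $(\gamma,C)$ with $\gamma=\gamma_0+k\gamma_\tau$ and $\xi\in\Phi(C)$.
\end{lem}

\begin{proof}
For large $k$, the vector $\gamma$ is non-zero and adapted to $\xi$. It agrees with $\gamma_0$ on $\Delta$. Apply Lemma \ref{lem:local-min} to any $x\in\Phi^{-1}(\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:faces}]
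Let $(\gamma,C)$ be a principal pair, and choose $x\in C\cap Y$. By Proposition \ref{prop:valid}, $F=F(\gamma,C)$ is a face, and it contains $\xi=\Phi(x)\in\tau$. Let $Z\subset C$ be the connected component of $Y^\gamma$ through $x$. It is a $T$-stable symplectic submanifold, and $\Phi(Z)\subset F$.

A point of $Y\cap\Phi^{-1}(F)$ minimizes $\langle\Phi,\gamma\rangle$ on $Y$, so it lies in $Y^\gamma$. Hence the $K_\tau$-stable open subset $Y'=Y\setminus(Y^\gamma\setminus Z)$ of $Y$ satisfies $\Phi(Y')\cap F=\Phi(Z)$. By Theorem \ref{th:convex}(2), the set $\Phi(Y')=\Phi_+(KY')$ is open in $\Delta$. So $\Phi(Z)$ is open in $F$. By Sard's theorem, $\dim F$ is the maximal rank of $\Phi\vert_Z$, namely
$$
\dim F=\dim T-\min_{z\in Z}\dim\tgot_z .
$$

For $z\in Z$, take the $\gamma$-invariant part of the equality $\T_zM=\kgot\cdot z+\T_zY$. We get $\T_zC=\kgot^\gamma\cdot z+\T_zZ$. So $K^\gamma Z$ is open in $C$, where $K^\gamma$ is the centralizer of $\gamma$. The vector fields $X_M$ are real analytic, so $\dim_K(C)$ can be computed on any non-empty open subset of $C$. With (\ref{eq:stab}) we obtain
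$$
\dim F=\dim T+2|\Rgot^+_\tau|-\dim_K(C).
$$
The same argument with $\gamma=0$ gives $\dim\Delta=\dim T+2|\Rgot^+_\tau|-\dim_K(M)$. Subtracting, we get the formula of the theorem.

Conversely, let $F\neq\Delta$ be a face that contains a point $\xi=\Phi(x)\in\tau$. By Lemma \ref{lem:cone}, $\Gamma_x$ is the cone with vertex $\xi$ generated by $\Delta$. So $F$ is the intersection of $\Delta$ with a proper face of $\Gamma_x$. Since $\Gamma_x$ is rational, $F$ is the set where some rational $\gamma_0\neq0$ attains its minimum on $\Delta$. Lemma \ref{lem:existence} gives a principal pair with $\gamma$ rational and $F(\gamma,C)=F$.
\end{proof}

\subsection{$\Delta$ is open in $\DRP$}

We prove Theorem \ref{th:main}. Proposition \ref{prop:valid} gives its first assertion, and in particular $\Delta\subset\DRP$. Let $x\in M$. We will show that
\begin{equation}\label{eq:inclusion}
\DRP\subset\Gamma_x .
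\end{equation}

The sets $\Delta$ and $\Gamma_x$ have the same affine hull $\Pi$, whose direction is rational. Let $\gamma_0\neq0$ be a rational vector that is constant on $\Pi$, and choose $\xi_1\in\Delta\cap\tau$. Lemma \ref{lem:existence} gives a principal pair with $\gamma=\gamma_0+k\gamma_\tau$. Its face is $\Delta$, so it is regular by Theorem \ref{th:faces}. For $\xi\in\DRP$ we get
$$
\langle\xi-\xi_1,\gamma_0\rangle\geq-k\langle\xi,\gamma_\tau\rangle\geq0 .
$$
The same holds for $-\gamma_0$. Hence $\DRP\subset\Pi$.

Inside $\Pi$, the cone $\Gamma_x$ is the intersection of the half-spaces attached to its facets. Each of these facets meets $\Delta$ in a facet $F$ of $\Delta$. There are two cases.
\begin{itemize}
\item If $F$ meets $\tau$, then $F=F(\gamma,C)$ for a principal pair with $\gamma$ rational. This pair is regular by Theorem \ref{th:faces}, and (\ref{eq:RP}) defines the half-space.
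\item If $F$ does not meet $\tau$, some simple root that is positive on $\tau$ vanishes at a relative interior point of $F$. This root is non-negative on $\Delta$, so it vanishes on $F$. The half-space is then defined by an inequality of the chamber.
\end{itemize}
In both cases the half-space contains $\DRP$. This proves (\ref{eq:inclusion}).

The set $\Delta$ contains a neighbourhood of $\Phi_+(x)$ in $\Gamma_x$, hence in $\DRP$. So $\Delta$ is open in $\DRP$.

Finally, $\Phi(M)=K\Delta$ is closed if and only if $\Delta$ is closed. In that case $\Delta$ is a non-empty open and closed subset of the convex set $\DRP$, so $\Delta=\DRP$. Thus (1) implies (2). Proposition \ref{prop:valid} shows that (2) implies (3), and (3) clearly implies (1).
\qed

\subsection{From infinitesimal pairs to Ressayre's pairs}

We first check that the principal pairs satisfy the more general hypothesis of Theorem \ref{th:injective}.

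\begin{lem}
If $(\gamma,C)$ is a principal pair, then $\gamma$ is adapted to the points of $\tau$.
\end{lem}

\begin{proof}
Let $x\in C\cap Y$. Choose $w$ in the Weyl group of $K_\tau$ such that $\gamma'=w\gamma$ is non-positive on $\Rgot^+_\tau$. The vectors $\gamma$ and $\gamma'$ agree on $\bar\tau$. By Proposition \ref{prop:valid}, Lemma \ref{lem:local-min} applies to $x$ and $\gamma'$. Moreover $w$ has a representative in $[K_\tau,K_\tau]$, and this representative fixes $x$. Since $\dim(\T_xM)^{\gamma>0}$ is constant along $C$, we get
$$
\dim\ngot^{\gamma'>0}=\dim(\T_xM)^{\gamma'>0}=\dim(\T_xM)^{\gamma>0}=\dim\ngot^{\gamma>0}.
$$
Now $w$ permutes $\Rgot^+\setminus\Rgot^+_\tau$. So $\gamma$ and $\gamma'$ are positive on the same number of roots of $\Rgot^+_\tau$, and this number is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:injective}]
Let $\xi\in\Phi(C)\cap\ch$, with $\gamma$ adapted to $\xi$. Then $\varpi(m,\gamma)=\langle\xi,\gamma\rangle$ for all $m\in C^-$. By Lemma \ref{lem:shift}(2), the set $\{u_\xi>-\infty\}$ is dense in $M$.

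(1) On $B\times_{B\cap P_\gamma}C^-_{\reg}$ the map $q_\gamma$ is a local biholomorphism. Suppose that it is not injective there. Then two disjoint open sets have the same open image, and this image contains a point where $u_\xi$ is finite. We get $[b_1,m_1]\neq[b_2,m_2]$ with $b_1m_1=b_2m_2$ and $u_\xi(m_1)>-\infty$. Lemma \ref{lem:kempf}, applied to $m_1$ and $b_2^{-1}b_1$, gives $b_2^{-1}b_1\in B\cap P_\gamma$. So $[b_1,m_1]=[b_2,m_2]$, a contradiction.

(2) Suppose first that $\Phi$ is proper. Its fibres are then connected \cite{HNP,LMTW}. By Proposition \ref{prop:valid}, Lemma \ref{lem:local-min} applies at every point of $\Phi^{-1}(\xi)$. Hence $\Phi^{-1}(\xi)\subset C\cap C^-_{\reg}$. Let $m$ satisfy $u_\xi(m)>-\infty$. By Lemma \ref{lem:shift}(3) and properness, $\overline{Bm}$ meets $\Phi^{-1}(\xi)$. Since $BC^-_{\reg}$ is open and $B$-stable, it contains $m$. So $BC^-_{\reg}$ is dense.

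In the algebraic case, $C^-$ is a locally closed subvariety \cite{BB,Sumihiro}. So $BC^-$ is constructible. It has non-empty interior, and therefore contains a dense Zariski open subset.

Finally, let $(\gamma,C')$ be an infinitesimal pair with $\Phi(C')\cap\ch\neq\emptyset$. By Proposition \ref{prop:valid}, both $\langle\Phi(C),\gamma\rangle$ and $\langle\Phi(C'),\gamma\rangle$ equal the minimum of $\langle\cdot,\gamma\rangle$ on $\Delta$. The set $BC^-\cap BC'^-$ has non-empty interior. So there are $m\in C^-$ and $b\in B$ with $bm\in C'^-$ and $u_\xi(m)>-\infty$. By Lemma \ref{lem:kempf}, $b\in P_\gamma$. Hence $bm\in C^-$, and $C=C'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:bijection}]
Here $\tau=\tgot^*_{>0}$, and no $\gamma\neq0$ is constant on $\Delta$. By Theorem \ref{th:faces}, the faces of the regular principal pairs are exactly the facets that meet $\tau$. By Theorem \ref{th:injective}(2), these pairs are $B$-Ressayre's pairs, and $\gamma$ determines $C$. A facet determines $\gamma$ up to a positive factor.
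\end{proof}

\subsection{The closure of $\Delta$}

We prove Theorem \ref{th:closure}. The convexity argument in its second half is in the style of \cite{KLM}.

Let $(\xi_j)$ be a dense sequence in $\Delta$. By Lemma \ref{lem:shift}(2), almost every $m\in M$ satisfies $u_{\xi_j}(m)>-\infty$ for all $j$. Fix such an $m$. By Lemma \ref{lem:shift}(3), the closed $K$-stable set $\overline{\Phi(Gm)}$ contains all the $\xi_j$, so it equals $\overline{\Phi(M)}$. By Lemma \ref{lem:shift}(4), the inequalities $\langle\xi,\gamma\rangle\geq\varpi(bm,\gamma)$ hold at every $\xi_j$, hence on $\overline\Delta$.

Conversely, let $\xi\in\ch$ be at distance $\delta>0$ from $\Delta$. By (\ref{eq:chamber}) and (\ref{eq:derivative}), the gradient of $\Psi^\xi_m$ has norm at least $\delta$ everywhere. Let $\sigma$ be the ray given by Lemma \ref{lem:hadamard}(3). Write $\sigma(t)=[e^{-it\gamma_0}k]$, with $k\in K$ and $\gamma_0\in\tgot$ a unit vector.

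By the Bruhat decomposition, $k=pwb$ with $p\in P_{\gamma_0}$, $w\in N_K(T)$ and $b\in B$. Put $\gamma=w^{-1}\gamma_0$. The ray $[e^{-it\gamma}b]=[e^{-it\gamma_0}wb]$ is asymptotic to $\sigma$. So $\Psi^\xi_m(e^{-it\gamma}b)\leq\Psi^\xi_m(b)-\delta t$ for all $t\geq0$. By (\ref{eq:derivative}), $\langle\xi,\gamma\rangle-\varpi(bm,\gamma)\leq-\delta$. Thus $\xi$ violates one of the inequalities.
\qed

\section{Examples}

\subsection{A moment image that is not closed}\label{sec:ex1}

Let $K=T$ act on $M=T_\Cbb$ by translations. Take $\Omega=dd^c\rho$, where $\rho(te^{iX})=\sqrt{1+\|X\|^2}$. Then
$$
\Phi(te^{iX})=\frac{X}{\sqrt{1+\|X\|^2}},
$$
and $\Delta$ is the open unit ball. The action is free, so there are no pairs and $\DRP=\tgot^*$. Theorem \ref{th:closure} describes the closed ball by the inequalities $\langle\xi,\gamma\rangle\geq-\|\gamma\|$.

\subsection{A closed image without dense cells}\label{sec:ex2}

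Let $A=\{w\in\Cbb;\ 1\leq|w|\leq2\}$ and
$$
M=\Cbb^2\setminus(\{0\}\times A),
$$
with the flat metric and the action $t\cdot(z,w)=(t^{-1}z,w)$ of $\Cbb^*$. The manifold $M$ is connected. We have $\Phi=\frac12|z|^2$, and $\Delta=[0,\infty)$ is closed.

The fixed point set is $\Phi^{-1}(0)$. It has two components $C_1$ and $C_2$, indexed by the components $D_1,D_2$ of $\Cbb\setminus A$. For $\gamma>0$, both $(\gamma,C_1)$ and $(\gamma,C_2)$ are injective principal pairs, and both give the inequality $\xi\geq0$. But $C_j^-=\Cbb\times D_j$ is not dense. For $\gamma<0$ we have $C_j^-=C_j$. Hence $M$ has no $B$-Ressayre's pair at all.

So Theorem 1.8 of \cite{Paradan} extends to closed moment images only after ``$B$-Ressayre's pair'' is weakened to ``injective pair''. The example also shows that the fibres of $\Phi$ need not be connected, and that $M^{ss}(0)$ can be non-empty without being dense. In particular the action is not regular, since regular actions have connected fibres \cite{HH96}.

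\section{Appendix}

\subsection{Convex functions on $\Xbb$}

The following facts are standard.

\begin{lem}\label{lem:hadamard}
Let $\psi$ be a smooth convex function on $\Xbb$.
\begin{enumerate}
\item The distance between two negative gradient lines of $\psi$ is non-increasing. Along such a line defined on $[0,\infty)$, $\psi$ tends to $\inf\psi$.
\item If $\psi$ is bounded below, there are points $p_k$ with $\psi(p_k)\leq\psi(o)$ and $\|\nabla\psi(p_k)\|\to0$.
\item If $\|\nabla\psi\|\geq\delta>0$ everywhere, there is a unit speed ray $\sigma$ from $o$ with the following property: $\psi(\sigma'(t))\leq\psi(\sigma'(0))-\delta t$ along every unit speed ray $\sigma'$ asymptotic to $\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The first assertion follows from the first variation formula and the convexity of $\psi$ on the segment joining the two points. In the same way, a negative gradient line $p(t)$ satisfies $\frac{d}{dt}\frac12d(p(t),q)^2\leq\psi(q)-\psi(p(t))$ for every $q$. This forces $\lim\psi(p(t))\leq\psi(q)$.

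(2) At a minimum point $p$ of $\psi+\epsilon\,d(o,\cdot)^2$, we have $\psi(p)\leq\psi(o)$ and
$$
\|\nabla\psi(p)\|=2\epsilon\,d(o,p)\leq2\sqrt{\epsilon(\psi(o)-\inf\psi)} .
$$

(3) Follow $-\nabla\psi/\|\nabla\psi\|$ from $o$ for a time $R$. We see that the minimum of $\psi$ on the closed ball of radius $R$ about $o$ is at most $\psi(o)-\delta R$. It is attained at a boundary point $p_R$, since $\psi$ has no critical point. Along a sequence $R\to\infty$, the segments $[o,p_R]$ converge to a ray $\sigma$. For any $p$, the segments $[p,p_R]$ have length $R+O(1)$ and converge to the ray $\sigma'$ from $p$ asymptotic to $\sigma$. The convexity of $\psi$ on these segments gives the inequality in the limit.
\end{proof}

\subsection{Proof of Proposition \ref{prop:exhaustion}}

Let $f=\frac12\|\Phi_N\|^2$, and let $n(t)$ be the negative gradient line of $f$ issued from $n$. We have $n(t)=g(t)n$, where $\dot gg^{-1}=-i\Phi_N(n(t))$ and $g(0)=e$. The curve $[g(t)]$ is a negative gradient line of $\Psi_n$, and $\frac{d}{dt}\Psi_n(g(t))=-2f(n(t))$.

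\medskip

\emph{Step 1: the flow near a zero.} Let $z\in\Phi_N^{-1}(0)$. By the local normal form, $f$ is real analytic in suitable coordinates near $z$. So, as Duistermaat observed, the {\L}ojasiewicz inequality
$$
\|\nabla f\|\geq c_0f^\theta,\qquad c_0>0,\quad 0<\theta<1,
$$
holds on a neighbourhood of $Kz$ (see \cite{Lerman}; this statement is local). We take this neighbourhood compact and $K$-stable, with $f\leq1$ on it. While a non-constant gradient line stays there, we have
$$
-\tfrac{d}{dt}f^{1-\theta}\geq(1-\theta)c_0\|\nabla f\|,\qquad
-\tfrac{d}{dt}f^{2-2\theta}\geq(2-2\theta)c_0^2f .
$$
The first inequality bounds the length of the line by a multiple of $f(n)^{1-\theta}$. So a line that starts close enough to $Kz$ never leaves the neighbourhood. It converges to a critical point $n_\infty$, and $f(n_\infty)=0$ by the {\L}ojasiewicz inequality. By Lemma \ref{lem:hadamard}(1), $u(n)=-2\int_0^\infty f(n(t))\,dt$, and the second inequality bounds this integral.

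We obtain a $K$-stable open neighbourhood $W_z$ of $z$ and a constant $c_1$ such that, for $n\in W_z$,
\begin{equation}\label{eq:loj}
\Phi_N(n_\infty)=0,\qquad d(n,n_\infty)\leq c_1f(n)^{1-\theta},\qquad-u(n)\leq c_1f(n)^{1-\theta}.
\end{equation}
It follows that $N^{ss}=\bigcup_zGW_z$. This set is open, and $u$ is finite on it.

\medskip

\emph{Step 2: for $n\in N^{ss}$, the set $\overline{Gn}\cap\Phi_N^{-1}(0)$ is a single $K$-orbit.} We use the argument of \cite[\S4]{ChenSun}. Let $z,z'$ belong to this set, and take $y\in Gn\cap W_z$ and $y'\in Gn\cap W_{z'}$. Their gradient lines lift to two negative gradient lines of $\Psi_n$, which stay at bounded distance from each other. So $y'(t)=h(t)y(t)$, with $h(t)$ in a compact subset of $G$. Hence $y'_\infty=ke^{iX}y_\infty$ for some $k\in K$ and $X\in\kgot$.

The function $s\mapsto\langle\Phi_N(e^{isX}y_\infty),X\rangle$ vanishes at $s=0$ and $s=1$, and its derivative is $\|X\cdot e^{isX}y_\infty\|^2$. So $X\cdot y_\infty=0$, and $y'_\infty\in Ky_\infty$. Letting $y\to z$ and $y'\to z'$, we get $z'\in Kz$ by (\ref{eq:loj}).

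\medskip

\emph{Step 3: compactness.} Let $n\in N^{ss}$. By (\ref{eq:cocycle}) we may move $n$ in its orbit, so we assume that $n$ lies in one of the sets $W_z$. Let $V\subset W_{n_\infty}$ be a compact $K$-stable neighbourhood of $Kn_\infty$. By Step 2, $u<0$ on the compact set $\partial V\cap\overline{Gn}$. By upper semi-continuity, $u\leq-2\epsilon$ on this set for some $\epsilon>0$. Put
$$
S=\{g\in G;\ \Psi_n(g)\leq u(n)+\epsilon\}=\{g\in G;\ u(gn)\geq-\epsilon\}.
$$
The image $[S]$ of $S$ in $\Xbb$ is closed and convex, so $Sn$ is connected. The set $Sn$ avoids $\partial V$, and it contains $n(t)$ for large $t$. Therefore $Sn\subset V$.

If $\Psi_n(g)=u(n)+\epsilon$, then $gn\in W_{n_\infty}$ and $u(gn)=-\epsilon$. So (\ref{eq:loj}) gives a constant $\delta>0$ such that $\|\nabla\Psi_n\|\geq\delta$ on the boundary of $[S]$.

Let $p\in\Xbb\setminus[S]$, and let $p'$ be the point of $[S]$ nearest to $p$. The segment from $p'$ to $p$ starts in the direction of $\nabla\Psi_n(p')$. By convexity,
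$$
\Psi_n(p)\geq u(n)+\delta\,d(p,p').
$$
Hence the set $\{\Psi_n\leq c\}$ lies within a bounded distance $R$ of $[S]$. It follows that $\{gn;\ \Psi_n(g)\leq c\}$ is contained in the compact set $\{ke^{iX}y;\ k\in K,\ \|X\|\leq R,\ y\in V\}$.
\qed

\begin{thebibliography}{99}

\bibitem{BB} A. Bia{\l}ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. \textbf{98} (1973).

\bibitem{Brion} M. Brion, \emph{On the general faces of the moment polytope}, Internat. Math. Res. Notices (1999).

\bibitem{ChenSun} X. Chen and S. Sun, \emph{Calabi flow, geodesic rays, and uniqueness of constant scalar curvature K\"ahler metrics}, Ann. of Math. \textbf{180} (2014); arXiv:1004.2012.

\bibitem{GS} V. Guillemin and R. Sjamaar, \emph{Convexity theorems for varieties invariant under a Borel subgroup}, Pure Appl. Math. Q. \textbf{2} (2006).

\bibitem{Heinzner} P. Heinzner, \emph{The minimum principle from a Hamiltonian point of view}, Doc. Math. \textbf{3} (1998).

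\bibitem{HH96} P. Heinzner and A. Huckleberry, \emph{K\"ahlerian potentials and convexity properties of the moment map}, Invent. Math. \textbf{126} (1996), 65--84.

\bibitem{HHL} P. Heinzner, A. Huckleberry and F. Loose, \emph{K\"ahlerian extensions of the symplectic reduction}, J. Reine Angew. Math. \textbf{455} (1994).

\bibitem{HNP} J. Hilgert, K.-H. Neeb and W. Plank, \emph{Symplectic convexity theorems and coadjoint orbits}, Compositio Math. \textbf{94} (1994), 129--180.

\bibitem{KLM} M. Kapovich, B. Leeb and J. Millson, \emph{Convex functions on symmetric spaces, side lengths of polygons and the stability inequalities for weighted configurations at infinity}, J. Differential Geom. \textbf{81} (2009).

\bibitem{Kempf} G. Kempf, \emph{Instability in invariant theory}, Ann. of Math. \textbf{108} (1978).

\bibitem{Kirwan} F. Kirwan, \emph{Convexity properties of the moment mapping III}, Invent. Math. \textbf{77} (1984), 547--552.

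\bibitem{Kiselman} C. O. Kiselman, \emph{The partial Legendre transformation for plurisubharmonic functions}, Invent. Math. \textbf{49} (1978).

\bibitem{Knop} F. Knop, \emph{Convexity of Hamiltonian manifolds}, J. Lie Theory \textbf{12} (2002); arXiv:math/0112144.

\bibitem{Lerman} E. Lerman, \emph{Gradient flow of the norm squared of a moment map}, Enseign. Math. \textbf{51} (2005).

\bibitem{LMTW} E. Lerman, E. Meinrenken, S. Tolman and C. Woodward, \emph{Non-abelian convexity by symplectic cuts}, Topology \textbf{37} (1998).

\bibitem{Loeb} J.-J. Loeb, \emph{Action d'une forme r\'eelle d'un groupe de Lie complexe sur les fonctions plurisousharmoniques}, Ann. Inst. Fourier \textbf{35} (1985).

\bibitem{Mundet} I. Mundet i Riera, \emph{A Hitchin--Kobayashi correspondence for K\"ahler fibrations}, J. Reine Angew. Math. \textbf{528} (2000).

\bibitem{Paradan} P.-E. Paradan, \emph{Ressayre's pairs in the K\"ahler setting}, arXiv:1912.10925 (numbering of the version of December 2019).

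\bibitem{PR} P.-E. Paradan and N. Ressayre, \emph{HKKN-stratifications in a non-compact framework}, arXiv:2505.03259.

\bibitem{Ressayre10} N. Ressayre, \emph{Geometric invariant theory and the generalized eigenvalue problem}, Invent. Math. \textbf{180} (2010).

\bibitem{Sjamaar98} R. Sjamaar, \emph{Convexity properties of the moment mapping re-examined}, Adv. Math. \textbf{138} (1998), 46--91.

\bibitem{Sumihiro} H. Sumihiro, \emph{Equivariant completion}, J. Math. Kyoto Univ. \textbf{14} (1974).

\bibitem{VW} M. Vergne and M. Walter, \emph{Inequalities for moment cones of finite-dimensional representations}, J. Symplectic Geom. \textbf{15} (2017).

\end{thebibliography}

\end{document}
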